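# Sharp stability estimates for nearly incompressible time-harmonic elastodynamics with general absorbing boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study time-harmonic elastic waves in a heterogeneous medium enclosed by an absorbing boundary. If this boundary is convex, or of class $C^{1,\beta}$ with $\beta>1/2$, we prove that the stability constant is linear in the frequency and uniform in the Lamé ratio $\lambda/\mu$, with optimal dependence on the impedance coefficients. The result includes the Lysmer–Kuhlemeyer condition, for which we show that uniformity can fail when $\beta=1/2$. For bounded impedance matrices, the same estimate holds on strictly star-shaped Lipschitz domains.

**Keywords:** Elastodynamics, Absorbing boundary conditions, Incompressible limit, Resolvent estimates, Boundary Korn inequality

## 1. Introduction

The analysis of numerical methods for time-harmonic waves starts from a bound on the solution in terms of the load, explicit in the frequency $\omega$. For the scalar Helmholtz equation with an impedance condition, the optimal bound $\omega^2\|u\|\le C\omega\|f\|$ holds on every smooth bounded domain [1]. Elasticity has a second large parameter, the ratio $\lambda/\mu$ of the Lamé coefficients. We consider the problem

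$$
\begin{cases}
-\omega^2\rho u-\operatorname{div}\sigma(u)=\rho f&\text{in }\Omega=\mathcal O\setminus D,\\
u=0&\text{on }\partial D,\\
\sigma(u)n-i\omega Au=g&\text{on }\Gamma=\partial\mathcal O,
\end{cases}\tag{1.1}
$$

in units where $\omega$ is the dimensionless shear wavenumber. Suppose for the moment that $g=0$, that $\rho=\mu=1$ and $\lambda=\lambda_0$ near $\Gamma$, and that

$$A=\alpha_T(I-n\otimes n)+\alpha_N\,n\otimes n.\tag{1.2}$$

The choice that absorbs both shear and pressure waves at normal incidence is that of Lysmer and Kuhlemeyer [15]: $\alpha_T=1$ and $\alpha_N=\sqrt{\lambda_0+2}$.

Chaumont-Frelet and Nicaise [4] proved $\omega^2\|u\|\le C(1+\omega)\|f\|$ uniformly in $\lambda$ when $\Gamma$ is a sphere, $\alpha_T$ and $\alpha_N$ are fixed, $D$ is star-shaped and the coefficients are radially monotone. Their work leaves three losses.

1. For general star-shaped boundaries, the bound is quadratic in $\omega$.
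2. For the Lysmer–Kuhlemeyer condition, it is of order $\lambda_0\omega$, even on the sphere.
3. The allowed departure of $D$ from star-shapedness shrinks as $\lambda\to\infty$.

We remove all three. Let $\mathcal O$ be convex, or of class $C^{1,\beta}$ with $\beta>1/2$ and not necessarily star-shaped. Under Assumption 2.1 on the obstacle and the medium, Theorem 6.5 gives, for all $\omega>0$,

$$
\omega^2\|u\|\le C\Big(\alpha_T+\frac1{\alpha_T}+\frac1{\alpha_N}+\frac{\alpha_N}{\lambda_0+2}\Big)\,\omega\,\|f\|,\tag{1.3}
$$

with $C$ independent of $\omega$, $\lambda$, $\alpha_T$ and $\alpha_N$. In particular, the Lysmer–Kuhlemeyer condition is robust on balls, boxes and cylinders. Each of the four terms in (1.3) is necessary (Proposition 7.2), and (1.3) is false for $\beta=1/2$ (Proposition 7.3). On strictly star-shaped Lipschitz domains, Theorem 5.2 gives a linear bound, uniform in $\lambda$, for any bounded and uniformly positive definite $A$.

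Besides [4], the closest results are the following. Cummings and Feng [7] obtained the linear scaling assuming a conjectured Korn inequality on $\Gamma$. Lemma 4.1 proves a version for solutions that suffices for this purpose; its static counterpart is due to Dahlberg, Kenig and Verchota [8]. Brown and Gallistl [3] proved a quadratic bound on Lipschitz domains for fixed constant coefficients. For fixed coefficients and smooth boundaries, linear bounds can also be deduced from stabilization theorems [2, 11], and star-shapedness of the damped boundary was removed microlocally in [11, 12]. These works do not address the incompressible limit.

Unlike those of [4] on the sphere, our constants are not numerically explicit, and we need coefficients that are constant (Theorem 6.5) or Lipschitz (Theorem 5.2) near $\Gamma$. We do not treat arbitrary Lipschitz domains or arbitrary nontrapping obstacles, and we leave (1.3) open on nonconvex polyhedra.

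Section 2 fixes the notation, and Section 3 adapts the classical multiplier identities. Section 4 contains two estimates near $\Gamma$, from which the stability theorems are derived in Sections 5 and 6. Section 7 gives applications and counterexamples. Two geometric facts are checked in the appendices.

## 2. Settings

### 2.1. Domain and functional setting

Let $\mathcal O\subset\mathbb R^d$, $d=2,3$, be a Lipschitz domain contained in the unit ball, with boundary $\Gamma$ and outward normal $n$. The obstacle $D\subset\mathcal O$ is compact and may be empty. We write

$$d_\Gamma=\operatorname{dist}(\cdot,\Gamma),\qquad \Sigma_\delta=\{x\in\mathcal O: d_\Gamma(x)<\delta\},\qquad v_n=v\cdot n.$$

The $L^2$ product and norm on a set $U$ are $(\cdot,\cdot)_U$ and $\|\cdot\|_U$, with no subscript when $U=\mathcal O$. The energy space is

$$V=\{v\in H^1(\mathcal O;\mathbb C^d): v=0\text{ a.e. in }D\}.$$

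Repeated indices are summed, $(\nabla v)_{ij}=\partial_jv_i$, and $\varepsilon(v)$ is the symmetric part of $\nabla v$.

### 2.2. Material coefficients

The functions $\rho,\mu,\lambda$ belong to $L^\infty(\mathcal O)$. We assume that $\lambda\ge0$ and that $\rho$ and $\mu$ have positive lower bounds. Set

$$\sigma(v)=2\mu\varepsilon(v)+\lambda(\operatorname{div}v)I,\qquad W(v)=2\mu|\varepsilon(v)|^2+\lambda|\operatorname{div}v|^2,$$

$$E(v)=\|\nabla v\|^2+\|\sqrt\lambda\operatorname{div}v\|^2+(1+\omega)^2\|v\|^2.$$

### 2.3. Model problem

Let $\omega>0$. We say that $u\in V$ has load $f\in L^2(\mathcal O)^d$ and traction $\sigma(u)n\in L^2(\Gamma)^d$ if

$$(\sigma(u),\nabla v)-\omega^2(\rho u,v)=(\rho f,v)+(\sigma(u)n,v)_\Gamma\qquad\forall v\in V.\tag{2.1}$$

Problem (1.1) means (2.1) with $\sigma(u)n=i\omega Au+g$. Here $g\in L^2(\Gamma)^d$, and $A$ is a bounded, measurable, real symmetric matrix field with $A\ge\alpha_-I$ for some $\alpha_->0$.

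### 2.4. Key assumption on the multiplier

**Assumption 2.1.** There are $\delta_0>0$, numbers $\Theta_\rho,\Theta_\mu\ge0$ with $2\gamma:=2-\Theta_\rho-\Theta_\mu>0$, and a field $h=x+h_1$ with $h_1\in C_c^2(\mathcal O;\mathbb R^d)$, such that:

- $\Sigma_{\delta_0}$ meets neither $D$ nor $\operatorname{supp}h_1$;
- $\|h_1\|_{C^2}\le c_*$, where $c_*>0$ is the constant of Lemma 3.2;
- for small $t>0$, the flow $\Phi_t$ of $-h$ satisfies $\Phi_t(D)\subset D$ and, a.e. in $\Omega\cap\Phi_t^{-1}(\Omega)$,

$$\rho\circ\Phi_t\le e^{\Theta_\rho t}\rho,\qquad \mu\circ\Phi_t\ge e^{-\Theta_\mu t}\mu,\qquad\lambda\circ\Phi_t\ge e^{-\Theta_\mu t}\lambda.\tag{2.2}$$

This assumption is in force throughout. With $h=x$, it covers all compact star-shaped obstacles, as well as the smooth and discontinuous media of [4, §§7.2–7.3].

The constants in $\lesssim$ and $O(\cdot)$ may depend on $\mathcal O$, $\delta_0$, $\gamma$, the upper and lower bounds of $\rho$ and $\mu$, and the Lipschitz constants of $\rho$ and $\mu$ in $\Sigma_{\delta_0}$. They never depend on $\omega$, $\lambda$ or $A$.

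## 3. Standard key identities

### 3.1. Korn and Gårding inequalities

Korn's inequality $\|v\|_{H^1}\lesssim\|\varepsilon(v)\|+\|v\|$ holds with a constant controlled by the Lipschitz character of $\mathcal O$ [18]. Integrating

$$\operatorname{Re}\operatorname{div}\big((x\cdot\bar v)v+\tfrac12|v|^2x\big)=(1+\tfrac d2)|v|^2+O(|v||\varepsilon(v)|)$$

then gives

$$\|v\|_{H^1}\lesssim\|\varepsilon(v)\|+\|v\|_\Gamma.\tag{3.1}$$

By Korn's inequality, the Fredholm alternative applies to (1.1). An a priori bound therefore implies existence and uniqueness.

**Lemma 3.1 (Dissipation).** If $u$ solves (1.1) and $Q=\omega(Au,u)_\Gamma$, then

$$\omega\alpha_-\|u\|_\Gamma^2\le Q\lesssim\|f\|\|u\|+(\omega\alpha_-)^{-1}\|g\|_\Gamma^2.\tag{3.2}$$

If moreover, for some $\Lambda\ge\max(1,\alpha_-^{-1})$,

$$E(u)\lesssim\|f\|^2+\|g\|_\Gamma^2+\Lambda\omega^{-1}(1+\omega)^2Q,\tag{3.3}$$

then

$$E(u)^{1/2}\lesssim\Lambda(1+\omega^{-1})(\|f\|+\|g\|_\Gamma),\qquad \omega^2\|u\|\lesssim\Lambda\omega(\|f\|+\|g\|_\Gamma).\tag{3.4}$$

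*Proof.* The imaginary part of (2.1) with $v=u$ gives $Q\le\|\rho f\|\|u\|+\|g\|_\Gamma\|u\|_\Gamma$, and (3.2) follows by Young's inequality. Insert (3.2) in (3.3), use $(1+\omega)\|u\|\le E(u)^{1/2}$, and apply Young's inequality again. ∎

### 3.2. Morawetz inequality

We use the multiplier of Morawetz [17], namely $\mathcal Mu=(h\cdot\nabla)u+mu$ with $2m=d-\Theta_\rho-\gamma$. One-sided difference quotients, in the spirit of [20], avoid any regularity assumption on $D$ or the coefficients.

**Lemma 3.2 (Morawetz inequality).** There is $c_*>0$, independent of $\omega$ and $\lambda$, for which the following holds. Let $u$ satisfy (2.1), and let $\chi\in C_c^\infty(\mathcal O;[0,1])$ equal $1$ in $\mathcal O\setminus\Sigma_{\delta_0}$. Then

$$C^{-1}E(u)\le C(\|f\|^2+\|u\|_\Gamma^2)+\int(1-\chi)(W+\omega^2\rho|u|^2)+J(\chi),\tag{3.5}$$

where $W=W(u)$ and

$$J(\chi)=\int(x\cdot\nabla\chi)(W-\omega^2\rho|u|^2)-2\operatorname{Re}\int\sigma(u)\nabla\chi\cdot\overline{\mathcal Mu}.$$

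*Proof.* Let $u_t=u\circ\Phi_t$. For small $t>0$ we have $\chi(u-u_t)\in V$, and $(u-u_t)/t\to(h\cdot\nabla)u$ in $L^2(\operatorname{supp}\chi)$ as $t\to0$. Pointwise,

$$2\operatorname{Re}\sigma(u):\nabla(\bar u-\bar u_t)\ge W(u)-W(u_t),\qquad 2\operatorname{Re}u\cdot(\bar u-\bar u_t)=|u|^2-|u_t|^2+|u-u_t|^2.$$

The change of variables $y=\Phi_t(x)$ and (2.2) give

$$\int\chi W(u_t)\le\int\chi W+t\int\Big\{(\operatorname{div}(\chi h)+\Theta_\mu\chi)W-2\chi\operatorname{Re}\sigma(u):(\nabla\bar u\nabla h)\Big\}+o(t),$$

$$\int\chi\rho|u_t|^2\ge\int\chi\rho|u|^2+t\int(\operatorname{div}(\chi h)-\Theta_\rho\chi)\rho|u|^2+o(t).$$

Test (2.1) with $\chi((u-u_t)/t+mu)$, take twice the real part and let $t\downarrow0$. This yields

$$\gamma\int\chi(W+\omega^2\rho|u|^2)\le2\operatorname{Re}(\rho f,\chi\mathcal Mu)+J(\chi)+J_1,$$

$$J_1=\int(\operatorname{div}h_1)(W-\omega^2\rho|u|^2)-2\operatorname{Re}\int\sigma(u):(\nabla\bar u\nabla h_1).$$

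All terms of $J_1$ are $O(\|h_1\|_{C^2}E(u))$, except possibly $\int\lambda\operatorname{div}u\,\operatorname{tr}(\nabla\bar u\nabla h_1)$. The field $v=(u\cdot\nabla)h_1-(\operatorname{div}h_1)u$ belongs to $V$, vanishes near $\Gamma$, and satisfies

$$\operatorname{tr}(\nabla u\nabla h_1)=\operatorname{div}v+\operatorname{div}h_1\operatorname{div}u.$$

By (2.1),

$$(\lambda\operatorname{div}u,\operatorname{div}v)=(\rho f+\omega^2\rho u,v)-2(\mu\varepsilon(u),\varepsilon(v)).$$

Hence $|J_1|\lesssim\|h_1\|_{C^2}(E(u)+\|f\|^2)$. For $c_*$ small, (3.5) follows from (3.1) and Young's inequality. ∎

## 4. New estimates

### 4.1. Korn inequality on the boundary

**Lemma 4.1 (Boundary Korn inequality).** Suppose that $\Gamma$ is smooth, that $x\cdot n\ge c_1>0$ on $\Gamma$, and that $\rho,\mu$ are Lipschitz in $\Sigma_{\delta_0}$. If $u$ satisfies (2.1) and belongs to $H^2(\Sigma_{\delta_0/2})$, then

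$$\|\nabla u\|_\Gamma\lesssim\|\varepsilon(u)\|_\Gamma+\|\sigma(u)n\|_\Gamma+(1+\omega)\|u\|_\Gamma+\|f\|+E(u)^{1/2}.\tag{4.1}$$

The constant depends on $\Gamma$ only through $c_1$.

*Proof.* It suffices to bound $w=B_{ij}\partial_ju_i$ in $L^2(\Gamma)$ for each constant real skew matrix $B$ of norm one. We argue by duality.

Put $\kappa=1+\omega$, and let $\tilde\rho,\tilde\mu$ be Lipschitz extensions of $\rho,\mu$ from $\Sigma_{\delta_0}$ to $\mathcal O$ with the same bounds. For $G$ smooth on $\Gamma$, let $z\in H^2(\mathcal O)$ solve the following scalar problem, with absorption added as in [1]:

$$\operatorname{div}(\tilde\mu\nabla z)+(\omega^2\tilde\rho+i\kappa)z=0,\qquad \mu\partial_nz-i\kappa(x\cdot n)z=G\ \text{ on }\Gamma.$$

The imaginary and real parts of its energy identity give $\kappa\|z\|_\Gamma+\kappa\|z\|+\|\nabla z\|\lesssim\|G\|_\Gamma$. Multiplying the equation by $x\cdot\nabla\bar z$ gives

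$$\int_\Gamma(x\cdot n)\mu|\nabla z|^2\lesssim\|\partial_nz\|_\Gamma\|\nabla z\|_\Gamma+\|G\|_\Gamma^2.$$

Now multiply $z$ by a cutoff that equals $1$ near $\Gamma$ and vanishes outside $\Sigma_{\delta_0/2}$. The boundary condition is unchanged, and

$$\|\nabla z\|_\Gamma+\kappa\|z\|_\Gamma+\|\nabla z\|+\kappa\|z\|+\|\operatorname{div}(\mu\nabla z)+\omega^2\rho z\|\lesssim\|G\|_\Gamma.\tag{4.2}$$

Test (2.1) with $B\nabla\bar z$. This field is divergence free, so $\lambda$ drops out. Since $2B_{ij}\partial_j\varepsilon_{il}(u)=\partial_lw$, integration by parts gives

$$
\begin{aligned}
\int_\Gamma w\,\mu\partial_nz={}&\int w\big(\operatorname{div}(\mu\nabla z)+\omega^2\rho z\big)+\int_\Gamma\big(2\mu\varepsilon(u)\nabla z-\omega^2\rho zu\big)\cdot Bn\\
&-\int\big(2\varepsilon(u)\nabla z\cdot B\nabla\mu-\omega^2zu\cdot B\nabla\rho+\rho f\cdot B\nabla z\big)-\int_\Gamma\sigma(u)n\cdot B\nabla z.
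\end{aligned}
$$

By (4.2), this is bounded by a multiple of $\|G\|_\Gamma$ times the right-hand side of (4.1).

The operators $\mathcal T_{ij}=n_i\partial_j-n_j\partial_i$ are tangential and skew-symmetric on $\Gamma$, and

$$n_lw=B_{ij}\big(\mathcal T_{lj}u_i+2n_j\varepsilon_{il}(u)-\tfrac12\mathcal T_{ji}u_l\big).$$

Multiply by $\kappa x_lz$ and integrate by parts on $\Gamma$. By (4.2),

$$\kappa\Big|\int_\Gamma w(x\cdot n)z\Big|\lesssim\big(\|\varepsilon(u)\|_\Gamma+\kappa\|u\|_\Gamma\big)\|G\|_\Gamma.$$

The two bounds control $\int_\Gamma wG$, which proves (4.1). ∎

### 4.2. The dilated domain

In the rest of this section, $\mathcal O$ is convex or of class $C^{1,\beta}$ with $1/2<\beta\le1$. Fix a small $c\le\delta_0/4$ and then a large $K_0$, both depending only on $\mathcal O$ and $\delta_0$. Put $K=K_0+\omega$ and **dilate the domain by $K$**, keeping the notation $\mathcal O,\Gamma,\Sigma_\delta$. Set

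$$U=\Sigma_{2cK},\qquad\langle d\rangle=1+d_\Gamma.$$

By scaling, the following inequalities hold uniformly in $K$:

$$\|v\|_\Gamma\lesssim\|v\|_{H^1},\qquad\|v\|_{H^1}\lesssim\|\varepsilon(v)\|+\|v\|,\tag{4.3}$$

$$\|v\|_{H^1}\lesssim\|\operatorname{curl}v\|+\|\operatorname{div}v\|+\|v\|\qquad\text{if }v_n=0.\tag{4.4}$$

Inequality (4.4) includes the statement that $v\in H^1$ whenever its right-hand side is finite. It is proved in [16, 19] for convex domains and in [9] for $\beta>1/2$; see also Appendix B.

Integrating along vertical lines in Lipschitz charts and using Hardy's inequality, we find a fixed $R\ge2$ such that, for $0<\delta\le1$,

$$\|v\|_{\Sigma_\delta}\lesssim\delta^{1/2}\|v\|_\Gamma+\delta\|\nabla v\|_{\Sigma_{R\delta}},\qquad\|v/d_\Gamma\|_{\Sigma_1\setminus\Sigma_\delta}\lesssim\delta^{-1/2}\|v\|_\Gamma+\|\nabla v\|_{\Sigma_R}.\tag{4.5}$$

We take $cK_0\ge R+3$.

Finally, on $N=\{x\in\mathbb R^d: d_\Gamma<2cK,\ \operatorname{dist}(x,\mathcal O)<2\}$, Appendix A provides a smooth function $\varrho$ with

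$$\varrho\simeq\langle d\rangle,\qquad|\nabla\varrho|\simeq1,\qquad|\nabla^j\varrho|\lesssim\varrho^{1-j}\ \ (j\le4),\qquad\nabla^2\varrho\le CK^{-1/2}I.\tag{4.6}$$

### 4.3. Control of a boundary layer by Cauchy data

The test functions in the next lemma need not vanish on $\Gamma$, so the number $G$ measures the Cauchy data of $v$.

**Lemma 4.2 (Layer estimate).** There is $\tau_0$ such that the following holds for each $\tau\ge\tau_0$, uniformly in $K$ and $k\in[0,1]$. Suppose that $v,F\in L^2(U)$ satisfy

$$|(v,(\Delta+k^2)\phi)_U-(F,\phi)_U|\le G\|\phi\|_{H^2(\mathbb R^d)}$$

for all $\phi\in C_c^\infty(\{x\in\mathbb R^d:d_\Gamma<2cK\})$. Then

$$\|\langle d\rangle^{-\tau-2}v\|_U\le C_\tau\big(\|\langle d\rangle^{-\tau}F\|_U+G+K^{-1/2}\|v\|_U\big).$$

*Proof.* In this proof, unlabelled norms are over $\mathbb R^d$.

*Step 1: smooth functions.* Let $v\in C_c^\infty(N)$. We use the classical Carleman commutator argument [10, Ch. 28]. With $\varphi=-\log\varrho$ and $Z=\varrho^{-\tau}v$, we have

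$$H:=\varrho^{-\tau}(\Delta+k^2)v=(\Delta+k^2+\tau^2|\nabla\varphi|^2)Z-\tau(2\nabla\varphi\cdot\nabla+\Delta\varphi)Z.$$

The first operator is symmetric and the second is skew. Keeping only the cross term in $\|H\|^2$ gives

$$\|H\|^2\ge\int4\tau\nabla^2\varphi(\nabla Z,\nabla\bar Z)+\big(4\tau^3\nabla^2\varphi(\nabla\varphi,\nabla\varphi)-\tau\Delta^2\varphi\big)|Z|^2.$$

By (4.6), $\nabla^2\varphi\ge\varrho^{-2}\nabla\varrho\otimes\nabla\varrho-CK^{-1/2}I$ and $|\Delta^2\varphi|\lesssim\varrho^{-4}$. Computing $\operatorname{Re}(H,Z)$ shows that $\|\nabla Z\|\le C_\tau(\|H\|+\|Z\|)$. Hence, for large $\tau$,

$$\|\varrho^{-2}Z\|^2\le C_\tau(\|H\|^2+K^{-1/2}\|Z\|^2).$$

The last term is absorbed on the set where $\varrho^4\le K^{1/2}/(2C_\tau)$. Elsewhere $|Z|\lesssim K^{-\tau/8}|v|$. Taking also $\tau\ge4$, we obtain

$$\|\varrho^{-\tau-2}v\|\le C_\tau\big(\|\varrho^{-\tau}(\Delta+k^2)v\|+K^{-1/2}\|v\|\big).\tag{4.7}$$

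*Step 2: general case.* Extend $v$ and $F$ by zero. Let $\theta_1$ be a cutoff at scale $K$, equal to $1$ for $d_\Gamma\le cK$ and to $0$ for $d_\Gamma\ge3cK/2$. In $\mathbb R^d$,

$$(\Delta+k^2)(\theta_1v)=\theta_1F+F_1,\qquad\|F_1\|_{H^{-2}}\lesssim G+K^{-1}\|v\|.$$

Take a nonnegative radial mollifier of mass one supported in the unit ball. Its Fourier transform is at least $\cos1$ for $|\xi|\le1$. A bounded multiple $\eta$ of it therefore satisfies $\hat\eta=1$ on $|\xi|=k$.

The function $\hat\Psi=(1-\hat\eta)/(k^2-\xi\cdot\xi)$ is entire, and is $O((1+|\xi|^2)^{-1})$ on $\mathbb R^d$ uniformly in $k$. By the Paley–Wiener division theorem [10, Thm. 7.3.2], $\Psi$ is supported in the closed unit ball. Moreover,

$$\theta_1v=\eta*(\theta_1v)+\Psi*(\theta_1F+F_1).$$

Convolutions with $\eta$ and $\Psi$ map $H^{-2}$ to $L^2$. They are also bounded on $L^2$ with weight $\langle d\rangle^{-\tau}$, since this weight varies by a bounded factor on unit balls. Apply (4.7) to $\eta*(\theta_1v)$, and note that $\langle d\rangle\gtrsim K$ where $\theta_1\ne1$. ∎

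## 5. Sharp stability estimates for star-shaped Lipschitz boundaries

We return to the undilated domain. In this section,

$$\mathcal O=\{t\vartheta:|\vartheta|=1,\ 0\le t<\mathcal R(\vartheta)\}$$

for a positive Lipschitz function $\mathcal R$, and $\rho,\mu,\lambda$ are Lipschitz in $\Sigma_{\delta_0}$. The Lipschitz constant of $\lambda$ does not enter the estimates.

**Lemma 5.1 (Control by Cauchy data).** Every $u$ satisfying (2.1) obeys

$$E(u)\lesssim\|f\|^2+(1+\omega)^2\|u\|_\Gamma^2+\|\sigma(u)n\|_\Gamma^2.\tag{5.1}$$

*Proof.* Suppose first that $\mathcal R$ and the traction are smooth. Then $u$ is $H^2$ near $\Gamma$ by elliptic regularity. Let $\chi$ be a function of $d_\Gamma/\delta$ in (3.5), and send $\delta\to0$. Then

$$J(\chi)\to\int_\Gamma(x\cdot n)(\omega^2\rho|u|^2-W)+2\operatorname{Re}(\sigma(u)n,\mathcal Mu)_\Gamma.$$

Since $x\cdot n=\mathcal R^2(\mathcal R^2+|\nabla\mathcal R|^2)^{-1/2}\gtrsim1$, we get

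$$E(u)+\|\varepsilon(u)\|_\Gamma^2\lesssim\|f\|^2+(1+\omega)^2\|u\|_\Gamma^2+\|\sigma(u)n\|_\Gamma(\|\nabla u\|_\Gamma+\|u\|_\Gamma).$$

Lemma 4.1 and Young's inequality give (5.1). The constants, including $c_*$, depend on $\mathcal R$ only through its lower bound and Lipschitz norm.

In general, choose smooth, uniformly Lipschitz functions $\mathcal R_j<\mathcal R$ with $\mathcal R_j\to\mathcal R$ uniformly and $\nabla\mathcal R_j\to\nabla\mathcal R$ a.e. They define domains $\mathcal O_j$. Radial compression near $\Gamma$ gives uniformly bi-Lipschitz maps $\Psi_j:\mathcal O\to\mathcal O_j$, equal to the identity outside $\Sigma_{\delta_0/2}$, with $\nabla\Psi_j\to I$ a.e.

Choose smooth $g_j$ on $\partial\mathcal O_j$ with $g_j\circ\Psi_j\to\sigma(u)n$ in $L^2(\Gamma)$. In the energy space on $\mathcal O_j$, solve

$$(\sigma(u_j),\nabla v)_{\mathcal O_j}+(\rho u_j,v)_{\mathcal O_j}=(\rho(f+(1+\omega^2)u),v)_{\mathcal O_j}+(g_j,v)_{\partial\mathcal O_j}.$$

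After pullback to $\mathcal O$, these forms are uniformly coercive by Korn's inequality. Their coefficients converge boundedly a.e., and the right-hand sides converge in $V'$. Hence $u_j\circ\Psi_j\to u$ in $H^1$. The smooth case applies to $u_j$, whose load is $f+(1+\omega^2)(u-u_j)$. Letting $j\to\infty$ proves (5.1). ∎

**Theorem 5.2 (Star-shaped Lipschitz boundaries).** Under the assumptions of this section, let $\alpha_-I\le A\le\alpha_+I$. For every $\omega>0$, problem (1.1) has a unique solution, and (3.4) holds with $\Lambda=\alpha_++\alpha_-^{-1}$.

*Proof.* We have $\|\sigma(u)n\|_\Gamma^2\le2\omega\alpha_+Q+2\|g\|_\Gamma^2$ and $\|u\|_\Gamma^2\le Q/(\omega\alpha_-)$. Thus (5.1) implies (3.3). ∎

## 6. Sharp stability estimates for convex or $C^{1,\beta}$ boundaries

In this section, $\mathcal O$ is convex or of class $C^{1,\beta}$ with $\beta>1/2$. We assume that $\rho=\mu=1$ and $\lambda=\lambda_0$ in $\Sigma_{\delta_0}$, and we put $L=\lambda_0+2$.

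Let $u$ satisfy (2.1), and write $\sigma(u)n=g_0+sn$ with any $g_0\in L^2(\Gamma)^d$ and $s\in L^2(\Gamma)$. We shall prove

$$E(u)\lesssim\|f\|^2+(1+\omega)^2\|u\|_\Gamma^2+\|g_0\|_\Gamma^2+\frac1L\|s\|_\Gamma^2+(1+\omega)\|s\|_\Gamma\|u_n\|_\Gamma.\tag{6.1}$$

The gain over (5.1) is the factor $1/L$.

We dilate as in Section 4.2, dividing the load by $K^2$ and the tractions by $K$. The frequency becomes $k=\omega/K\le1$. Let $w$ be the field of least $H^1(\mathcal O)$ norm with $w=u$ on $\Gamma$. In the dilated variables, define

$$\mathcal E=K^{-1/2}\big(\|u\|_{H^1}+\|\sqrt\lambda\operatorname{div}u\|\big),$$

$$\mathcal D=K^{1/2}\|f\|+\|u\|_\Gamma+\|g_0\|_\Gamma+L^{-1/2}\|s\|_\Gamma+(\|s\|_\Gamma\|u_n\|_\Gamma)^{1/2},$$

$$S=\mathcal D+\|w\|_{H^1},\qquad X=\mathcal E+S,\qquad Y=(SX)^{1/2}.$$

Then $\mathcal D\le S\le Y\le X$, and (6.1) is equivalent to $\mathcal E\lesssim\mathcal D$. We first prove $X\lesssim S$, and then remove $\|w\|_{H^1}$.

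### 6.1. Splitting of the pressure

Set $q=L\operatorname{div}u$, $k_P=k/\sqrt L$ and $b=1-1/L\in[\frac12,1)$. The form

$$\mathcal N(v,v')=\int\big(\partial_iv_j\,\partial_j\bar v'_i-\operatorname{div}v\operatorname{div}\bar v'\big)$$

vanishes if either argument lies in $H^1_0(\mathcal O)^d$. Hence $\mathcal N(u,\cdot)=\mathcal N(w,\cdot)$. For $v\in H^1(\mathcal O)^d$ vanishing outside $\Sigma_{4cK}$, equation (2.1) becomes

$$(\nabla u,\nabla v)+b(q,\operatorname{div}v)-k^2(u,v)=(s,v_n)_\Gamma+(g_0,v)_\Gamma+(f,v)-\mathcal N(w,v).\tag{6.2}$$

Fix a cutoff $\theta$ at scale $K$, equal to $1$ in $U$ and to $0$ outside $\Sigma_{3cK}$.

**Lemma 6.1 (Splitting).** We can write $q=p+r$ and $r=r_1+r_2$, with $p\in H^2(\Sigma_{3cK})$, so that

$$\|e^{d_\Gamma/2}r_1\|+K^{1/2}\|r_2\|\lesssim S,\tag{6.3}$$

$$(\Delta+k_P^2)p=-(1+k_P^2)r\ \text{ in }\Sigma_{3cK},\qquad\partial_np=0\ \text{ on }\Gamma.\tag{6.4}$$

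Moreover, for all $v\in H^1(\mathcal O)^d$ vanishing outside $\Sigma_{3cK}$,

$$|(p-s,v_n)_\Gamma|\lesssim S\|v\|_{H^1},\tag{6.5}$$

$$|(\nabla u,\nabla v)-k^2(u,v)-b(\nabla p,v)|\lesssim S\|v\|_{H^1}+L^{-1}\|p\|_\Gamma\|v_n\|_\Gamma.\tag{6.6}$$

*Proof.* Let $z\in H^2(\mathcal O)$ vanish outside $\Sigma_{4cK}$, and take $v=\nabla z$ in (6.2). Since $(\nabla u,\nabla^2z)=\mathcal N(w,\nabla z)+(\operatorname{div}u,\Delta z)$, we obtain

$$(q,(\Delta+k_P^2)z)=(s,\partial_nz)_\Gamma+l_1(z)+l_2(z),\tag{6.7}$$

where

$$l_1(z)=(g_0,\nabla z)_\Gamma+k^2(u_n,z)_\Gamma-2\mathcal N(w,\nabla z),\qquad l_2(z)=(f,\nabla z).$$

These functionals are defined on all of $H^2(\mathcal O)$, with norms $O(S)$ and $O(K^{-1/2}S)$.

Let $H^2_N=\{z\in H^2(\mathcal O):\partial_nz=0\}$. By (4.4) applied to gradients, $\Delta-1:H^2_N\to L^2$ has a uniformly bounded inverse. Define $r_j\in L^2(\mathcal O)$ by

$$(r_j,(\Delta-1)z)=l_j(z)\qquad\forall z\in H^2_N.$$

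This construction resembles that of the Stokes pressure in [14]. It gives $\|r_1\|+K^{1/2}\|r_2\|\lesssim S$.

Since $l_1$ vanishes on $C_c^\infty(\mathcal O)$, we have $\Delta r_1=r_1$. Test this equation with $\zeta^2r_1$, where $\zeta=(e^{(d_\Gamma-1)/2}-1)_+$. We get

$$\|\zeta r_1\|\le\|r_1\nabla\zeta\|\le\tfrac12\|(\zeta+1)r_1\|,$$

and (6.3) follows.

Put $p=q-r$. By (6.7), $(p,(\Delta+k_P^2)z)=-(1+k_P^2)(r,z)$ for all $z\in H^2_N$ vanishing outside $\Sigma_{4cK}$. In particular, $p\in H^2_{\rm loc}(\Sigma_{4cK})$. Let $\tilde\theta$ be a cutoff equal to $1$ in $\Sigma_{3cK}$ and to $0$ outside $\Sigma_{7cK/2}$. Then $(\tilde\theta p,(\Delta-1)z)=(F,z)$ on $H^2_N$ for some $F\in L^2$. Hence $\tilde\theta p\in H^2_N$, which proves (6.4).

Given $v$, solve $(\nabla z,\nabla\phi)+(z,\phi)=(v,\nabla\phi)$ for all $\phi\in H^1(\mathcal O)$. Inequality (4.4) for $\nabla z-v$ shows that $\|z\|_{H^2}\lesssim\|v\|_{H^1}$, and $\partial_nz=v_n$. Green's formula and (6.4) give

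$$(q,(\Delta+k_P^2)(\theta z))=(p,v_n)_\Gamma+(r,(\Delta-1)(\theta z)).$$

Comparing with (6.7) proves (6.5). Finally, insert

$$(q,\operatorname{div}v)=(r,\operatorname{div}v)-(\nabla p,v)+(p,v_n)_\Gamma$$

in (6.2), and use $s-bp=(s-p)+p/L$. This gives (6.6). ∎

**Lemma 6.2 (Pressure estimates).** With $\tau=\tau_0$, we have

$$P:=\|\langle d\rangle^{-\tau-2}\nabla p\|_U\lesssim X,\qquad L^{-1/2}\|p\|_\Gamma\lesssim Y,\qquad\|p\|_\Gamma\|u_n\|_\Gamma\lesssim X\mathcal D.\tag{6.8}$$

*Proof. Step 1: volume bounds.* The field $v=\theta^2\nabla p$ is tangential, and $\Delta p=-k^2\operatorname{div}u-r$. By (4.4),

$$\|v\|_{H^1}\lesssim\|\theta\nabla p\|+K^{1/2}X.$$

By (6.6), $\|\theta\nabla p\|^2\lesssim K^{1/2}X\|v\|_{H^1}$. Since also $|q|^2/L=L|\operatorname{div}u|^2$, we find

$$\|\nabla p\|_U+L^{-1/2}\|p\|_U\lesssim K^{1/2}X.\tag{6.9}$$

*Step 2: trace of $p$.* Let $\nu$ be a smooth real field vanishing in $\mathcal O\setminus U$, with $|\nu|\le1$, $|\nabla\nu|\lesssim K^{-1}$ and $\nu\cdot n\gtrsim1$. Take $v=(1-d_\Gamma)_+\,p\,\nu$ in (6.5). By (4.5), $\|v\|_{H^1}\lesssim\|p\|_\Gamma+P$. Therefore

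$$\|p\|_\Gamma\lesssim\|s\|_\Gamma+S+(SP)^{1/2},\qquad L^{-1}\|p\|_\Gamma^2\lesssim S^2+SP.\tag{6.10}$$

*Step 3: trace of $\nabla p$.* Multiply (6.4) by $\nu\cdot\nabla\bar p$ and integrate by parts. By (6.9), the terms containing $\nabla\nu$ are $O(X^2)$, so

$$\int_\Gamma(\nu\cdot n)(|\nabla p|^2-k_P^2|p|^2)=2(1+k_P^2)\operatorname{Re}(r,\nu\cdot\nabla p)+O(X^2).$$

By (6.3) and (6.9), $r_1$ contributes $O(SP)$ and $r_2$ contributes $O(SX)$. With (6.10), this yields

$$\|\nabla p\|_\Gamma^2\lesssim X^2+SP.\tag{6.11}$$

*Step 4: conclusion.* For $\phi$ as in Lemma 4.2, the condition $\partial_np=0$ gives

$$
\begin{aligned}
(\partial_jp,(\Delta+k_P^2)\phi)={}&-((\Delta+k_P^2)p,\partial_j\phi)+(\partial_jp,\partial_n\phi)_\Gamma\\
&-(n_j\nabla p,\nabla\phi)_\Gamma+k_P^2(n_jp,\phi)_\Gamma.
\end{aligned}
$$

Lemma 4.2 thus applies to $\partial_jp$ with $F=0$ and $G\lesssim S+\|\nabla p\|_\Gamma+L^{-1}\|p\|_\Gamma$. By (6.9)–(6.11), $P^2\lesssim X^2+SP$, so $P\lesssim X$. Now (6.10) gives $\|p\|_\Gamma\lesssim\|s\|_\Gamma+Y$, which implies the other two bounds. ∎

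### 6.2. Energy in thin layers

**Lemma 6.3 (Thin layers).** We have $\|u\|_{H^1(\Sigma_R)}\lesssim X$. For $0<\delta\le1$,

$$\|\nabla u\|_{\Sigma_\delta}\lesssim\delta X+Y,\qquad\|u\|_{\Sigma_\delta}\lesssim\delta^2X+Y,\qquad L^{-1/2}\|p\|_{\Sigma_\delta}\lesssim\delta X+\delta^{1/2}Y.\tag{6.12}$$

*Proof.* By (6.8), the right-hand side of (6.6) is $O(Y)\|v\|_{H^1}$. Moreover, $(u,\Delta\phi)=(u,\partial_n\phi)_\Gamma-(\nabla u,\nabla\phi)$. We may therefore apply Lemma 4.2 to the components of $u$, with exponent $\tau+2$, $F=-b\nabla p$ and $G\lesssim Y$. This gives $\|u\|_{\Sigma_{R+1}}\lesssim X$. Taking $v=(R+1-d_\Gamma)_+^2u$ in (6.6) then gives $\|u\|_{H^1(\Sigma_R)}\lesssim X$.

Let $\zeta$ be a smooth cutoff equal to $1$ in $\Sigma_1$ and to $0$ outside $\Sigma_2$. The zero extension $u^0$ of $\zeta(u-w)$ belongs to $H^1(\mathbb R^d)^d$. We have

$$(\nabla(\zeta u),\nabla\phi)=(\nabla u,\nabla(\zeta\phi))-(2(\nabla\zeta\cdot\nabla)u+u\Delta\zeta,\phi).$$

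Hence (6.6) implies, for all $\phi\in H^1(\mathbb R^d)^d$,

$$|(\nabla u^0,\nabla\phi)_{\mathbb R^d}|\lesssim X\|\phi\|_{\mathbb R^d}+Y\|\nabla\phi\|_{\mathbb R^d}.$$

Write $\mathsf D_yv=v(\cdot+y)-v$ and take $\phi=\mathsf D_{-y}\mathsf D_yu^0$. We obtain

$$\|\mathsf D_y\nabla u^0\|_{\mathbb R^d}\lesssim|y|X+Y.$$

In each of finitely many Lipschitz charts, a translation of length $O(\delta)$ moves $\Sigma_\delta$ outside $\overline{\mathcal O}$, where $u^0=0$. Since $u=u^0+w$ in $\Sigma_1$, the first bound in (6.12) follows. It also holds for $1\le\delta\le R$, by the first paragraph. The other two bounds follow from (4.5) and (6.8). ∎

**Lemma 6.4 (Absorption).** We have $X\lesssim\mathcal D$, so that (6.1) holds.

*Proof. Step 1: $X\lesssim S$.* Let $0<\delta\le1$. Choose $\chi$ equal to $0$ in $\Sigma_{\delta/2}$ and to $1$ in $\mathcal O\setminus\Sigma_\delta$, with $|\nabla\chi|\lesssim\delta^{-1}$. After dilation, (3.5) gives

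$$\mathcal E^2\lesssim\mathcal D^2+\int_{\Sigma_\delta}(W+|u|^2)+K^{-1}|J(\chi)|.$$

By (6.3), (6.8) and (6.12),

$$\int_{\Sigma_\delta}\big(W+|\nabla u|^2+|u|^2+|r|^2+|p\operatorname{div}u|+|\nabla p||u|\big)\lesssim\delta^2X^2+XY.\tag{6.13}$$

Here we used $\operatorname{div}u=(p+r)/L$.

Near $\Gamma$ we have $\sigma(u)=2\varepsilon(u)+(\lambda_0/L)(r+p)I$ and $|x|\le K$. Thus all terms of $K^{-1}J(\chi)$ are $O(\delta X^2+\delta^{-1}XY)$, except possibly the one containing $\int p\nabla\chi\cdot\overline{\mathcal Mu}$. For this term, we use

$$\int\big(\partial_i\chi\,\partial_j-\partial_j\chi\,\partial_i\big)(p\,x_j\bar u_i)=0,$$

which gives

$$\int p\nabla\chi\cdot\overline{\mathcal Mu}=\int(x\cdot\nabla\chi)\operatorname{div}(p\bar u)-\int(\bar u\cdot\nabla\chi)(x\cdot\nabla p)+(m+1-d)\int p\bar u\cdot\nabla\chi.$$

The last integral equals $\int(1-\chi)\operatorname{div}(p\bar u)-(p,u_n)_\Gamma$. By (6.13) and (6.8), this term satisfies the same bound as the others. Hence

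$$X^2\lesssim\delta X^2+\delta^{-1}XY.$$

Fixing $\delta$ small gives $X\lesssim Y=(SX)^{1/2}$, that is,

$$X\lesssim\mathcal D+\|w\|_{H^1}.\tag{6.14}$$

*Step 2: the lifting $w$.* For a new $\delta\in(0,1)$, let $\zeta=\min(1,\delta\log_+(\delta/d_\Gamma))$. This function equals $1$ near $\Gamma$, vanishes outside $\Sigma_\delta$, and satisfies $|\nabla\zeta|\le\delta/d_\Gamma$. By (4.5) and Lemma 6.3,

$$\|u\|_{\Sigma_\delta}+\|u\otimes\nabla\zeta\|\lesssim\delta X+C_\delta\mathcal D.\tag{6.15}$$

Test the dilated equation (2.1) with $\zeta u$, and integrate the term containing $p$ by parts:

$$
\begin{aligned}
2\int\zeta|\varepsilon(u)|^2+\frac{\lambda_0}{L^2}(r,\zeta q)={}&(f+k^2u,\zeta u)+(g_0,u)_\Gamma+(s,u_n)_\Gamma-2(\varepsilon(u)\nabla\zeta,u)\\
&+\frac{\lambda_0}L\big\{(\nabla p,\zeta u)-(p,u_n)_\Gamma-(r,u\cdot\nabla\zeta)\big\}.
\end{aligned}
$$

By (6.8), (6.15) and Lemma 6.3, the right-hand side is $O(\delta X^2+C_\delta X\mathcal D)$. On the left, $\operatorname{Re}(r\bar q)\ge-|p|^2/4$, and $L^{-1}\|p\|_{\Sigma_\delta}^2\lesssim\delta X^2$ by (6.12). Thus

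$$\int\zeta|\varepsilon(u)|^2\lesssim\delta X^2+C_\delta\mathcal D^2.$$

The minimality of $w$, (4.3) and (6.15) now give

$$\|w\|_{H^1}^2\le\|\zeta u\|_{H^1}^2\lesssim\delta X^2+C_\delta\mathcal D^2.$$

Insert this in (6.14) and fix $\delta$ small. ∎

### 6.3. Stability estimate

**Theorem 6.5 (Convex or $C^{1,\beta}$ boundaries).** Suppose that Assumption 2.1 holds, that $\mathcal O$ is convex or of class $C^{1,\beta}$ with $\beta>1/2$, and that $\rho=\mu=1$ and $\lambda=\lambda_0$ in $\Sigma_{\delta_0}$. Let

$$A=A_0+a\,n\otimes n\ge\alpha_-I,$$

where $a\ge0$ is a constant and $A_0$ is a measurable symmetric field with $0\le A_0\le\alpha_+I$. For every $\omega>0$, problem (1.1) has a unique solution, and

$$\omega^2\|u\|\le C\Lambda\,\omega\,(\|f\|+\|g\|_\Gamma),\qquad\Lambda=\alpha_++\frac1{\alpha_-}+\frac a{\lambda_0+2}.$$

The energy bound in (3.4) also holds. The constants are independent of $\omega$, $\lambda$ and $A$.

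*Proof.* In the original variables, take $g_0=i\omega A_0u+g$ and $s=i\omega au_n$. Then

$$\|g_0\|_\Gamma^2\le2\omega\alpha_+Q+2\|g\|_\Gamma^2,\qquad\|s\|_\Gamma^2\le\omega aQ,\qquad\|s\|_\Gamma\|u_n\|_\Gamma\le Q.$$

Testing $A$ on tangent vectors gives $\alpha_-\le\alpha_+$, so $\Lambda\ge2$. Thus (6.1) and (3.2) imply (3.3), and Lemma 3.1 applies. ∎

For the matrix (1.2), take $A_0=\alpha_T(I-n\otimes n)$ and $a=\alpha_N$. This gives (1.3).

## 7. Examples

### 7.1. Lysmer–Kuhlemeyer coefficients

**Corollary 7.1.** In the setting of Theorem 6.5, let $A$ be given by (1.2) with $\alpha_T=1$ and $1\le\alpha_N\le\lambda_0+2$. This includes $\alpha_N=\sqrt{\lambda_0+2}$. Then

$$\omega^2\|u\|\le C\omega(\|f\|+\|g\|_\Gamma)$$

uniformly in $\omega$, $\lambda$ and $\alpha_N$.

*Proof.* Here $\Lambda\le3$. ∎

For an obstacle of class $C^1$, the condition $\Phi_t(D)\subset D$ means that $h$ nowhere points into $D$ along $\partial D$. Since $c_*$ is independent of $\lambda$, both theorems cover a fixed class of almost star-shaped obstacles as $\lambda\to\infty$.

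### 7.2. Optimality on the ball

**Proposition 7.2.** Let $\mathcal O$ be the unit ball, $D=\emptyset$, $\rho=\mu=1$, $\lambda=\lambda_0$ and $g=0$, and let $A$ be given by (1.2). Then

$$\limsup_{\omega\to\infty}\ \sup_{\|f\|=1}\omega\|u\|\ge\frac12\max\Big(\alpha_T,\frac1{\alpha_T},\frac1{\alpha_N},\frac{\alpha_N}{L}\Big).$$

*Proof.* Consider torsional fields $F(|x|)Bx$, with $B$ skew, and radial fields $F(|x|)x$. In each class, the clamped and traction-free eigenvalue problems reduce to Sturm–Liouville problems. They have real eigenfunctions $\phi$, with $\|\phi\|=1$, at frequencies $\omega\to\infty$. Rellich's identity reads

$$2\omega^2=\int_\Gamma\big(\omega^2|\phi|^2-W(\phi)+2\sigma(\phi)n\cdot\partial_n\phi\big).\tag{7.1}$$

Take $f=\phi$. Then $Q\le\|u\|$, and Green's formula gives

$$1=(u,\sigma(\phi)n)_\Gamma-i\omega(Au,\phi)_\Gamma.\tag{7.2}$$

Suppose $\phi$ is clamped. Then $W(\phi)=\sigma(\phi)n\cdot\partial_n\phi$ on $\Gamma$. The traction is $\partial_n\phi$ in the torsional case and $L\partial_n\phi$ in the radial case. By (7.1), its squared norm is $2\omega^2$ or $2L\omega^2$, respectively. By (7.2),

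$$1\le\omega^{-1}\|u\|\,(A^{-1}\sigma(\phi)n,\sigma(\phi)n)_\Gamma.$$

Hence $\omega\|u\|\ge\alpha_T/2$ in the first case and $\omega\|u\|\ge\alpha_N/(2L)$ in the second.

Suppose $\phi$ is traction free. Then $F'(1)$ is a fixed multiple of $F(1)$, so $W(\phi)\le C|\phi|^2$ on $\Gamma$. By (7.1), $\|\phi\|_\Gamma^2\to2$. By (7.2), $1\le\omega\|u\|(A\phi,\phi)_\Gamma$. The two classes give the remaining two bounds. ∎

### 7.3. Failure for $C^{1,1/2}$ boundaries

Step 1 below is a variant of a construction of Filonov [9]; see also [5].

**Proposition 7.3.** For $d=2,3$, there are a strictly star-shaped domain of class $C^{1,1/2}$, a frequency $\omega>0$ and a load $f$ with the following property. For $D=\emptyset$, $\rho=\mu=1$, constant $\lambda$ and $g=0$, the Lysmer–Kuhlemeyer solutions satisfy $\|u_\lambda\|\to\infty$ as $\lambda\to\infty$.

*Proof.* Let $N_j=2^{j^2}$ and, for $1\le i\le d$,

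$$F_i(t)=\sum_{j\ge1,\ j\equiv i\ (\mathrm{mod}\ d)}N_j^{-1/2}\cos(N_jt).$$

These lacunary series belong to $C^{0,1/2}$ and have bounded primitives $G_i$. For small $\delta>0$, the domain

$$\mathcal O=\Big\{x:|x|^2+\delta\sum_iG_i(x_i)<\tfrac12\Big\}$$

is strictly star-shaped and of class $C^{1,1/2}$.

*Step 1: if $v\in H^1(\mathcal O)^d$ and $v_n=0$, then $v=0$ on $\Gamma$.* On $\Gamma$ we have $\delta\sum_iF_i(x_i)v_i=-2x\cdot v\in H^{1/2}(\Gamma)$. The double integral defining the $H^{1/2}$ seminorm then shows that, for a.e. $x\in\Gamma$,

$$\int_\Gamma\frac{|H(y-x)|^2}{|y-x|^d}\,dy<\infty,\qquad H(z):=\sum_iv_i(x)\big(F_i(x_i+z_i)-F_i(x_i)\big).$$

Fix such an $x$, and let $\Pi=n(x)^\perp$. Nearby points of $\Gamma$ have the form $y=x+z+O(|z|^{3/2})$ with $z\in\Pi$. Thus $H(y-x)=H(z)+O(|z|^{3/4})$. As $H$ is bounded, it follows that $|z|^{-d/2}H\in L^2(\Pi)$.

Let $\xi_i$ be the projection of the $i$th coordinate vector onto $\Pi$. If $\xi_i=0$, then $v_i(x)=\pm v_n(x)=0$. Otherwise, take a Schwartz function $\psi$ on $\Pi$ with $\hat\psi(\xi_i)=1$ and $\operatorname{supp}\hat\psi\subset B(\xi_i,|\xi_i|/2)$. Since $N_{j+1}/N_j\to\infty$, for large $j\equiv i$ only one frequency of $H$ contributes to

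$$I_j=N_j^{d-1/2}\int_\Pi H(z)\psi(N_jz)\,dz,$$

and $|I_j|=|v_i(x)|/2$. On the other hand, $I_j$ is the pairing of $|z|^{-d/2}H$ with $N_j^{(d-1)/2}|N_jz|^{d/2}\psi(N_jz)$. These functions tend weakly to zero in $L^2(\Pi)$. Hence $v_i(x)=0$.

*Step 2: blow-up.* Let $f=\phi$ be a Dirichlet eigenfunction of the Stokes operator, with eigenvalue $\omega^2$. The solutions $u_\lambda$ exist by Theorem 5.2. Suppose that they are bounded in $L^2$ along a sequence $\lambda\to\infty$.

Testing with $u_\lambda$ bounds $\|u_\lambda\|_{H^1}$, $\lambda\|\operatorname{div}u_\lambda\|^2$ and $\sqrt{\lambda+2}\,\|u_\lambda\cdot n\|_\Gamma^2$. A subsequence therefore converges weakly to a divergence-free field $u$ with $u_n=0$. By Step 1, $u\in H^1_0(\mathcal O)^d$. Testing with $\phi$ and passing to the limit gives

$$2(\varepsilon(u),\varepsilon(\phi))-\omega^2(u,\phi)=\|\phi\|^2.$$

The left-hand side vanishes by the eigenvalue equation, which is a contradiction. ∎

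## Appendix A. The regularized distance

We verify (4.6) using Lieberman's construction [13]. Before dilation, choose a $1$-Lipschitz function $\psi$ on $\mathbb R^d$ with $\mathcal O=\{\psi>0\}$. In the convex case, take the signed distance, which is concave. In the Hölder case, take $\psi\in C^{1,\beta}$ with $\nabla\psi\ne0$ on $\Gamma$. Then replace $\psi$ by $K\psi(\cdot/K)$.

Let $\eta$ be a nonnegative mollifier of mass one supported in the unit ball, and set

$$G(x,t)=\int\psi(x-ty/2)\eta(y)\,dy.$$

Since $|\partial_tG|\le1/2$, the equation $\varrho=3+G(x,\varrho)$ has a unique solution $\varrho(x)$. On $N$ we have $\psi>-2$ and

$$\tfrac23(3+\psi)\le\varrho\le2(3+\psi),$$

so $\varrho\simeq\langle d\rangle$. For $t>0$ and $j\ge1$, $G$ is smooth and $|\nabla_{x,t}^jG|\lesssim t^{1-j}$. Implicit differentiation gives

$$\nabla\varrho=\frac{\nabla_xG}{1-\partial_tG},\qquad|\nabla^j\varrho|\lesssim\varrho^{1-j}.$$

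If $c$ is small, then for each $x\in N$ there is a unit vector $\vartheta$ with $\vartheta\cdot\nabla\psi\gtrsim1$ a.e. on $B(x,3cK)$. In the Hölder case, this follows from continuity of $\nabla\psi$. In the convex case, it follows from

$$\nabla\psi(y)\cdot(x_0-y)\ge\psi(x_0)-\psi(y),$$

where $x_0$ maximizes $\psi$. Since $\varrho/2\le3cK$, we conclude that $|\nabla\varrho|\gtrsim1$.

In the convex case, $G$ is jointly concave. The hypograph $\{(x,t):t\le3+G(x,t)\}$ of $\varrho$ is therefore convex, so $\nabla^2\varrho\le0$. In the Hölder case, $|\nabla_{x,t}^2G|\lesssim K^{-\beta}t^{\beta-1}$, so $|\nabla^2\varrho|\lesssim K^{-1/2}$. This proves (4.6).

## Appendix B. The div–curl inequality for $\beta>1/2$

We include a proof of (4.4) on the undilated $C^{1,\beta}$ domain, valid in both dimensions. On a bounded Lipschitz domain, every $v\in L^2$ with $\operatorname{curl}v\in L^2$ is the sum of an $H^1$ field and a gradient $\nabla z$ with $z\in H^1$ [6]. By the closed graph theorem, it suffices to prove that $z\in H^2$ when $\operatorname{div}v\in L^2$ and $v_n=0$.

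After multiplication by a cutoff, $z$ satisfies

$$(\nabla z,\nabla\phi)=(F,\nabla\phi)+(F_0,\phi)\qquad\forall\phi\in H^1,$$

with $F\in H^1$ and $F_0\in L^2$. Interior regularity is standard. Near $\Gamma$, a rotation and a dilation let us assume that the domain is $\{x_d>\psi(x')\}$, with $\|\psi\|_{C^{1,\beta}}\le\delta$ as small as we wish.

Let $\eta_y$ be a mollifier at scale $y$ in $\mathbb R^{d-1}$, and flatten the boundary by

$$\Xi(x',y)=\big(x',\,y+(\eta_y*\psi)(x')\big).$$

Then $|\nabla\Xi-I|\lesssim\delta$ and $|\nabla^2\Xi|\lesssim\delta y^{\beta-1}$. Since $\beta>1/2$, the function $y^{2\beta-2}$ is integrable at $0$. The trace inequality on horizontal planes therefore gives

$$\|y^{\beta-1}\phi\|_{\mathbb R^d_+}\lesssim\|\phi\|_{H^1(\mathbb R^d_+)}.$$

It follows that composition with $\Xi$ or its inverse preserves $H^2$. The transformed equation on the half-space has the form

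$$(\nabla\hat z,\nabla\phi)+(\hat z,\phi)=(M\nabla\hat z+\hat F,\nabla\phi)+(\hat F_0,\phi),$$

where $\hat F\in H^1$, $\hat F_0\in L^2$, and multiplication by $M$ has norm $O(\delta)$ on both $L^2$ and $H^1$.

For $M=0$, the solution operator $(\hat F,\hat F_0)\mapsto\hat z$ is bounded from $L^2\times L^2$ to $H^1$ and from $H^1\times L^2$ to $H^2$. For small $\delta$, the associated fixed-point map is thus a contraction in both $H^1$ and $H^2$. The two fixed points coincide, so $\hat z\in H^2$. ∎
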